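\documentclass[journal,11pt,onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,mathtools,bbm,cite}

\newcommand{\ML}{\mathrm{ML}}
\newcommand{\error}{\mathrm{error}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\zv}{\pmb{z}}
\newcommand{\Xv}{\pmb{X}}
\newcommand{\Yv}{\pmb{Y}}
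\newcommand{\Zv}{\pmb{Z}}
\newcommand{\pu}{p^{\mathrm{u}}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Minimax Universal Decoding over Finite-State\\ Additive Channels via Noise Guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much a decoder must lose when it does not know the parameters of a finite-state (unifilar) additive channel. The loss is the ratio of its random-coding error probability to that of maximum likelihood decoding. For any model with $d\ge2$ free parameters, we give a noise-guessing decoder whose ratio is $O(n^{(d-1)/2})$ at block-length~$n$, uniformly over all channels. For irreducible models, which include memoryless and Markov noise, we show that the smallest worst-case ratio of any decoder is asymptotic to $\Asf^\star(R)\,(n/4\pi)^{(d-1)/2}$. Here $\Asf^\star(R)$ is the supremum of the Fisher areas of the entropy level sets below the code redundancy. We also find the optimal order of the ratio for individual channels. The same results hold for the average number of guesses. An example shows that the known maximising and weighting decoders do not always attain the optimal order.
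\end{abstract}

\section{Introduction} \label{sec:introduction}

A decoder designed for a family of channels is called universal when, on each member of the family, its random-coding error probability decays at the same exponential rate as that of the maximum likelihood~(ML) decoder. Such decoders exist for memoryless~\cite{goppa}, finite-state~\cite{ziv} and many other families~\cite{feder1998}. Equal exponents still allow the two error probabilities to differ by a factor that grows with the block-length~$n$. The competitive minimax criterion~\cite{feder2002} asks for the decoder that minimises the worst case of this factor.

On additive channels, ML decoding can be carried out by guessing random additive noise decoding~(GRAND)~\cite{duffy}, which tries noise sequences from the most to the least likely. Joudeh~\cite{joudeh} showed that the random-coding exponent can be reached with a guessing order that ignores the law of a memoryless noise. Miyamoto and Yang~\cite{miyamoto} treated unifilar noise, ordering the guesses by a maximising or a weighting estimate of their probability. Their Theorem~1 bounds the ratio of error probabilities by a power of~$n$. For an irreducible model with $d$ free parameters, the better of their two bounds is of order at least $n^{d}$: a factor $n^{d/2}$ comes from the estimator, and another from the size of a type class. Later work has found exact exponents for mismatched guessing~\cite{miyamoto2026} and has extended universal guessing to soft observations~\cite{razeghi}. Elkayam and Feder~\cite{elkayam2014,elkayam2026} merge a family of metrics by giving each candidate its best rank over the family, and obtain optimality up to subexponential factors. To our knowledge, the order of the optimal ratio has not been identified, nor has a lower bound that grows with~$n$ been given.

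The closest precise results concern compression without a prefix constraint. There, not knowing the source costs $\frac{d-1}{2}\log n$ in length. This was shown at a fixed overflow probability by Kosut and Sankar~\cite{kosut} and by Iri and Kosut~\cite{iri}, and for the mean length by Beirami and Fekri~\cite{beirami}. Theocharous, Gavalakis and Kontoyiannis~\cite{theocharous} give a universal achievability result for memoryless sources when the overflow probability is exponentially small. These results suggest the exponent $(d-1)/2$. They do not control a ratio of exponentially small probabilities uniformly up to the boundary of the parameter set, and they do not identify a constant.

We prove three results, each for both the error probability and the number of guesses. First, a decoder based on a \emph{reflection count} has ratio $O(n^{(d-1)/2})$, uniformly over every unifilar family (Theorem~\ref{thm:order}). Second, for irreducible models, the minimax ratio over all decoders is
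\begin{equation*}
	(1+o(1))\,\Asf^\star(R)\left(\frac{n}{4\pi}\right)^{(d-1)/2},
\end{equation*}
with an explicit geometric constant (Theorem~\ref{thm:minimax}). Third, on an individual channel with Gallager parameter~$\rho$, the reflection decoder has ratio $O(n^{\rho(d-1)/2})$, and no decoder improves on this order outside a set of channels of vanishing measure (Theorem~\ref{thm:pointwise}). The last two results play the roles that those of Xie and Barron~\cite{xie} and of Rissanen~\cite{rissanen} play in prefix coding.

Several ideas are borrowed. The reflection count is a discrete version of the Macbeath regions used by B\'ar\'any and Larman~\cite{barany} to study floating bodies. Interleaving of lists comes from~\cite{feder1998}, and separate treatment of the boundary of the parameter set from~\cite{xie}. Our sharp lower bounds localise the argument of Ar{\i}kan's guessing inequality~\cite{arikan}.

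Section~\ref{sec:preliminaries} sets up the problem and the tools. Section~\ref{sec:reflection} studies the reflection decoder, and Section~\ref{sec:minimax} the minimax decoder and the converses. Section~\ref{sec:example} compares them with the decoders of~\cite{miyamoto} on an example, and Section~\ref{sec:conclusion} concludes.

\paragraph*{Notation} Sequences are in bold and logarithms are natural. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend on the model, the rate and any compact set that has been fixed, but not on~$n$. We write $x\asymp y$ for $cy\le x\le Cy$.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Channel Model}

The channel output is $\Yv=\Xv+\Zv$, with addition modulo $q$ over an alphabet $\Acal$ of size $q\ge2$. The noise $\Zv\in\Acal^n$ is independent of the input. A \emph{model} consists of a finite set of states~$\Scal$, an initial state~$s_0$ from which all states are reachable, and a next-state function $f\colon\Acal\times\Scal\to\Scal$. The decoder knows the model. The noise law is
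\begin{equation*}
	P_\theta(\zv)=\prod_{i=1}^n\theta_{s_{i-1},z_i},\qquad s_i=f(z_i,s_{i-1}),
\end{equation*}
where the unknown $\theta$ ranges over the set $\Theta$ of all stochastic matrices indexed by $\Ecal\coloneqq\Scal\times\Acal$. Zero entries are allowed. The dimension of $\Theta$ is $d\coloneqq|\Scal|(q-1)$. We assume $d\ge2$. This excludes only the binary symmetric channel, where alternating between the two ML orders gives a bounded ratio.

We view $e=(s,z)\in\Ecal$ as an edge from $s$ to $f(z,s)$. The model is \emph{irreducible} if this graph is strongly connected, as it is for memoryless noise and Markov noise of any order.

\subsection{Universal Decoding}

Fix a rate $0<R<\log q$. The code has $M=\lceil e^{nR}\rceil$ independent uniform codewords, and messages are equiprobable. Put
\begin{equation*}
	\kappa\coloneqq\log q-R,\qquad k\coloneqq\frac{q^n}{M-1}=(1+o(1))e^{n\kappa}.
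\end{equation*}
A decoder $\varphi$ knows the codebook and may be randomised. Its average error probability is $P_{\theta,\varphi}(\error)$.

A \emph{ranking} is a bijection $G\colon\Acal^n\to\{1,\dots,q^n\}$. The associated guessing decoder tests whether $\Yv-\zv$ is a codeword, in increasing order of $G(\zv)$, and stops at the first success. If several messages share that codeword, it picks one uniformly. Let $Q_{\theta,G}$ be its average number of guesses. A ranking $G_\theta$ by decreasing $P_\theta$ gives an ML decoder. We study
\begin{equation*}
	\Rcal_n(\varphi,\theta)\coloneqq\frac{P_{\theta,\varphi}(\error)}{P_{\theta,\ML}(\error)},\qquad
	\Qcal_n(G,\theta)\coloneqq\frac{Q_{\theta,G}}{Q_{\theta,G_\theta}}.
\end{equation*}
The \emph{redundancy} of~\cite{miyamoto} is $n^{-1}\log\Rcal_n$.

To treat both ratios at once, let $\Lcal_\theta(\varphi)$ denote either $kP_{\theta,\varphi}(\error)$ or, for guessing decoders, the average number of guesses. Write $\Lcal^*_\theta\coloneqq\Lcal_\theta(G_\theta)$ and
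\begin{equation*}
	N_\theta(\zv)\coloneqq|\{\zv'\colon P_\theta(\zv')\ge P_\theta(\zv)\}|.
\end{equation*}

\begin{lemma} \label{lemma:cost}
	(a)~In both cases $\Lcal_\theta(G)=\E_\theta[L(G(\Zv))]$, for a non-decreasing function $L$ with
	\begin{equation} \label{eq:cost}
		\tfrac14\min\{j,k\}\le L(j)\le\min\{j,2k\},\qquad L(j)\ge(j-1)(1-j/k).
	\end{equation}

	(b)~We have $\E_\theta[\min\{N_\theta(\Zv),k\}]\le8\Lcal^*_\theta$.

	(c)~Let $w$ be a finite measure on $\Theta$ and $\bar P\coloneqq\int P_\theta\,\dd w$. For every decoder $\varphi$ there is a ranking $G$ such that $\int\Lcal_\theta(\varphi)\,\dd w\ge\sum_{\zv}\bar P(\zv)L(G(\zv))$.
\end{lemma}
\begin{IEEEproof}
	(a)~Given $\Zv$, the ranks produced by the other codewords are independent and uniform. Ties can be broken by subtracting from each rank an independent uniform variable on $[0,1]$. Hence $L(j)$ equals, respectively,
	\begin{equation*}
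		k\int_{j-1}^{j}\big[1-(1-y/q^n)^{M-1}\big]\dd y
		\qquad\text{and}\qquad
		\sum_{i=0}^{j-1}(1-i/q^n)^{M-1}.
	\end{equation*}
	The bounds follow from $1-y/k\le(1-y/q^n)^{M-1}\le e^{-y/k}$ and $k\ge1$.

	(b)~Consider a maximal class of equiprobable sequences, whose last rank is $N$. Its average rank is at least $N/2$, and $\min\{i,k\}\ge(i/N)\min\{N,k\}$ for $i\le N$. Apply~\eqref{eq:cost}.

	(c)~For the error probability, the left side is proportional to the error probability of $\varphi$ on the additive channel with noise law proportional to $\bar P$. For each codebook, this is minimised by guessing in decreasing order of $\bar P$. For the number of guesses, take $G=\varphi$.
\end{IEEEproof}

\subsection{Method of Types}

The \emph{type} of $\zv$ is the vector $a\in\N^{\Ecal}$ that counts the uses of each edge. It determines the final state, denoted~$t$. Let $T(a)$ be the number of sequences of type~$a$, with $T(a)=0$ if $a$ is not a type. For $y\in\R^{\Ecal}$ write $y_s\coloneqq\sum_zy_{s,z}$. For $y\ge0$ define
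\begin{equation*}
	H(y)\coloneqq\sum_{s,z}y_{s,z}\log\frac{y_s}{y_{s,z}},\qquad
	D(y\|\theta)\coloneqq\sum_{s,z}y_{s,z}\log\frac{y_{s,z}}{y_s\theta_{s,z}}.
\end{equation*}
Then $P_\theta(\zv)=e^{-H(a)-D(a\|\theta)}$. The function $H$ is concave and homogeneous of degree one. Its second derivative in a direction $v$ supported on the positive coordinates of $y$ is $-g_y(v)$, where
\begin{equation} \label{eq:fisher}
	g_y(v)\coloneqq\sum_s\min_{\lambda\in\R}\sum_{z\colon y_{s,z}>0}\frac{(v_{s,z}-\lambda y_{s,z})^2}{y_{s,z}}.
\end{equation}

The following is Whittle's formula, in the form given by the BEST theorem on Eulerian trails.

\begin{lemma}[\cite{whittle,best}] \label{lemma:whittle}
	Let $a\in\N^{\Ecal}$ have total $n$. Suppose that, at each state $s$, its outflow minus its inflow is $\1\{s=s_0\}-\1\{s=t\}$. Then
	\begin{equation*}
		T(a)=F(a)\frac{\prod_sa_s!}{\prod_ea_e!},\qquad F(a)\coloneqq\sum_{\text{trees}}\ \prod_{(s,z)\in\text{tree}}\frac{a_{s,z}}{a_s}.
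	\end{equation*}
	The sum is over the spanning trees of $\{s\colon a_s>0\}\cup\{t\}$ directed towards~$t$.
\end{lemma}

For a type we have $n^{-|\Scal|}\le F(a)\le1$. Stirling's formula gives, for $n\ge2$,
\begin{equation} \label{eq:stirling}
	T(a)\asymp F(a)e^{H(a)}\frac{\prod_s\sqrt{a_s+1}}{\prod_e\sqrt{a_e+1}},\qquad n^{-C}e^{H(a)}\le T(a)\le e^{H(a)}.
\end{equation}

Let $\Pcal$ be the polytope of probability vectors on $\Ecal$ whose inflow and outflow agree at every state. Its dimension is at most~$d$, and it is the convex hull of the uniform distributions on simple cycles. It contains a point $\pu$ with $H(\pu)=\log q$, namely a stationary edge distribution of the uniform noise. A walk splits into simple cycles and a simple path. We can therefore attach to each type $a$ a point $\hat p\in\Pcal$ with
\begin{equation} \label{eq:phat}
	|a-n\hat p|\le C,\qquad|H(a)-nH(\hat p)|\le C\log n.
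\end{equation}
Throughout, $a$, $t$ and $\hat p$ refer to the sequence $\zv$ under discussion.

\subsection{Fisher Geometry and Tilting} \label{subsec:geometry}

In this subsection the model is irreducible. Then $\Pcal$ has dimension~$d$. Let $V$ be its direction space, with coordinates in which the lattice $\Lambda\coloneqq V\cap\Z^{\Ecal}$ is $\Z^d$. Let $\Pcal^\circ$ be the set of points of $\Pcal$ with positive coordinates, and let $\Pcal^*\coloneqq\Pcal^\circ\setminus\{\pu\}$. A point $p\in\Pcal^\circ$ is the stationary edge distribution of the parameter $\tau^p_{s,z}\coloneqq p_{s,z}/p_s$, and $\nabla H(p)=-\log\tau^p$.

The form $g_p$ is positive definite on~$V$. Indeed, if $g_p(v)=0$, then $v_{s,z}=v_s\tau^p_{s,z}$, so $(v_s)$ is an invariant vector of total zero for an irreducible chain. This form is the Fisher metric. Let $\dd\vol$ and $\dd S$ be its volume and area elements. Let $\sigma(p)$ be the Fisher norm of the differential of $H$, which vanishes only at $\pu$. Define
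\begin{equation} \label{eq:area}
	\Asf(h)\coloneqq\int_{\{p\in\Pcal^\circ\colon H(p)=h\}}\dd S,\qquad\Asf^\star(R)\coloneqq\sup_{0<h<\log q-R}\Asf(h).
\end{equation}

For large $n$, the possible final states form a cyclic class $\Scal_n$ of the graph. It depends only on $n$ modulo the period, and in all limits we may fix this residue. Put $\mu_p(t)\coloneqq p_t/\sum_{s\in\Scal_n}p_s$ for $t\in\Scal_n$. By Lemma~\ref{lemma:whittle}, the types with final state $t$ lie in one coset of $\Lambda$, and all positive vectors of that coset are types.

\begin{lemma} \label{lemma:local}
	Uniformly for $\hat p$ in a compact subset of $\Pcal^\circ$,
	\begin{equation} \label{eq:type-size}
		T(a)=(1+o(1))\,\mu_{\hat p}(t)\sqrt{\det g_{\hat p}}\,(2\pi n)^{-d/2}e^{H(a)}.
	\end{equation}
	Uniformly for $p$ in a compact subset of $\Pcal^\circ$, every type has $P_{\tau^p}$-probability at most $Cn^{-d/2}e^{-c|a-np|^2/n}$. Moreover, $D(a\|\tau^p)=g_p(a-np)/2n+o(1)$ when $|a-np|=O(\sqrt n)$.
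\end{lemma}
\begin{IEEEproof}
	Lemma~\ref{lemma:whittle} and Stirling's formula give $T(a)=(1+o(1))c_t(\hat p)n^{-d/2}e^{H(a)}$, with $c_t$ continuous and positive. We have $D(a\|\tau^p)=\nabla H(p)\cdot a-H(a)$. Taylor's formula gives the last claim, and also the Gaussian bound when $a/n$ is near~$p$. For other types, convexity and~\eqref{eq:phat} give $D(a\|\tau^p)\ge cn$, which suffices. Summing over a coset, the probability of ending in $t$ tends to $c_t(p)(2\pi)^{d/2}/\sqrt{\det g_p}$. By the convergence theorem for finite Markov chains, this limit is $\mu_p(t)$.
\end{IEEEproof}

For $p\in\Pcal^\circ$ and $\rho\in[0,1]$, the Perron--Frobenius theorem gives a positive vector $\psi$, unique up to scale, and a number $\lambda>0$ such that
\begin{equation} \label{eq:tilt}
	\theta^{p,\rho}_{s,z}\coloneqq(\tau^p_{s,z})^{1+\rho}\,\frac{\psi(f(z,s))}{\lambda\,\psi(s)}
\end{equation}
is stochastic. The same construction with exponent $1/(1+\rho)$ inverts the map $p\mapsto\theta^{p,\rho}$. Thus each positive $\theta$ equals $\theta^{p,\rho}$ for a unique $p=p(\theta,\rho)$, and both maps are smooth. Define
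\begin{equation} \label{eq:omega}
	\omega_{p,\rho}(t)\propto\psi(t)^{1/(1+\rho)},\qquad\sum_{t\in\Scal_n}\mu_p(t)\,\omega_{p,\rho}(t)=1.
\end{equation}

The point $p(\theta,\rho)$ is the unique maximiser of $(1+\rho)H(p)+p\cdot\log\theta$ on $\Pcal$. Hence $H(p(\theta,\rho))$ is strictly increasing in $\rho$, unless $\theta$ is uniform. The \emph{Gallager parameter} $\rho(\theta)$ is defined as follows:
\begin{itemize}
	\item it is $0$ if $H(p(\theta,0))\ge\kappa$, that is, at or above capacity;
	\item it is $1$ if $H(p(\theta,1))\le\kappa$, that is, at or below the critical rate;
	\item otherwise it is the solution of $H(p(\theta,\rho))=\kappa$.
\end{itemize}

\section{Decoding with the Reflection Count} \label{sec:reflection}

In this section the model is arbitrary.

\subsection{Decoding Scheme}

Define the \emph{reflection count} of a sequence $\zv$ of type $a$ by
\begin{equation*}
	r(\zv)\coloneqq r(a)\coloneqq\sum_{a'}\min\{T(a'),\,T(2a-a')\}.
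\end{equation*}
Let $G_r$ rank sequences by increasing $r$. This ranking depends neither on the channel nor on the rate. There are $O(n^d)$ types, so all counts can be computed in advance with $O(n^{2d})$ arithmetic operations. The guesses are then generated one type class at a time, as in~\cite{miyamoto}.

\subsection{Main Results}

\begin{theorem}[Universality and complexity] \label{thm:order}
	For every model with $d\ge2$ and every $0<R<\log q$, there is a constant $C$ such that, for all $n$ and all $\theta\in\Theta$,
	\begin{equation*}
		\Rcal_n(G_r,\theta)\le Cn^{(d-1)/2},\qquad\Qcal_n(G_r,\theta)\le Cn^{(d-1)/2}.
	\end{equation*}
\end{theorem}

The redundancy is thus at most $\frac{d-1}{2}\frac{\log n}{n}+O(1/n)$, uniformly in $\theta$. Unlike the bounds of~\cite{miyamoto}, this one has a constant that we do not make explicit and that may depend on~$R$.

\subsection{Proofs}

The reflection count bounds the ML rank from below on all channels at once. The main work is to show that few sequences have a small count.

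\begin{lemma} \label{lemma:reflection}
	For all $\theta\in\Theta$ and $\zv\in\Acal^n$, we have $r(\zv)\le2N_\theta(\zv)$.
\end{lemma}
\begin{IEEEproof}
	Let $\zv'$ and $\zv''$ have types $a'$ and $2a-a'$. Then $P_\theta(\zv')P_\theta(\zv'')=P_\theta(\zv)^2$, so one of the two classes is counted in $N_\theta(\zv)$. Charge the term of index $a'$ to that class. Each class is charged at most twice.
\end{IEEEproof}

For $1\le b\le n$, call a type \emph{$b$-thin} if at most one edge out of each state has a count larger than~$b$. Every type is $n$-thin. Put
\begin{equation*}
	\delta_b(y)\coloneqq\max\{\sqrt y,\,y/\sqrt b\},\qquad\Phi_b(y)\coloneqq\int_0^y\frac{\dd x}{\delta_b(x)}.
\end{equation*}
The \emph{$b$-distance} between $y,y'\in[0,n]^{\Ecal}$ is $\max_e|\Phi_b(y_e)-\Phi_b(y'_e)|$, and its balls are \emph{$b$-balls}. The $b$-distance is at most the $n$-distance, which is $2\max_e|\sqrt{y_e}-\sqrt{y'_e}|\le2|y-y'|^{1/2}$. The whole cube lies in a $b$-ball of radius $\Phi_b(n)=\sqrt b\,(2+\log(n/b))$.

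\begin{lemma} \label{lemma:cell}
	In a $b$-ball of bounded radius, the $b$-thin types with $r(a)\le j$ contain at most $Cj$ sequences in total. The constant does not depend on $b$ or~$j$.
\end{lemma}
\begin{IEEEproof}
	Split these types into boundedly many sets $\Ucal$, each with a common final state and $b$-diameter at most $1/4$. Choose $a\in\Ucal$ with the largest $T(a)$. Let $a'=a+v\in\Ucal$ and $a''=a-v$.

	If $a_e=0$, then $v_e=0$, because $\Phi_b(1)=2$. If $a_e\ge1$, then moving $a_e$ by $\delta_b(a_e)/2$ changes $\Phi_b$ by at least $1/3$. Hence $|v_e|\le\delta_b(a_e)/2\le a_e/2$ for all~$e$. So $a''$ satisfies the flow condition of Lemma~\ref{lemma:whittle}, and the coordinates of $a'$ and $a''$ are within a factor $2$ of those of~$a$.

	We claim that $g_y(v)\le C$ for $y$ on the segment $[a'',a']$. Edges with $a_e\le b$ have $v_e^2/y_e\le1/2$. At a state with only such edges, take $\lambda=0$ in~\eqref{eq:fisher}. At a state with an edge $e^*$ of count larger than~$b$, take $\lambda=v_{e^*}/y_{e^*}$. Then $\lambda^2\le1/b$, the term of $e^*$ vanishes, and each other term is at most $2v_e^2/y_e+2\lambda^2y_e\le4$. This proves the claim.

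	It follows that $H(a')+H(a'')\ge2H(a)-C$. The other factors in~\eqref{eq:stirling} change by bounded ratios, so $T(a')T(a'')\ge cT(a)^2$. By the choice of $a$, we get $T(a'')\ge cT(a')$. Therefore $j\ge r(a)\ge c\sum_{a'\in\Ucal}T(a')$.
\end{IEEEproof}

\begin{lemma} \label{lemma:cover}
	Let $\Kcal\subset[0,n]^{\Ecal}$ be a compact convex subset of an affine space of dimension $i\ge1$, and let $\partial\Kcal$ be its boundary in that space. Let $\varrho\ge\varrho'>0$. The part of $\Kcal$ in a $b$-ball of radius $\varrho$ can be covered by $C(\varrho/\varrho')^{i}$ $b$-balls of radius~$\varrho'$. For the part of $\partial\Kcal$, $C(\varrho/\varrho')^{i-1}$ such balls suffice. The constant depends only on $|\Ecal|$.
\end{lemma}
\begin{IEEEproof}
	See Appendix~\ref{app:cover}.
\end{IEEEproof}

Let $\Ecal_0$ be the set of edges that lie on cycles, and let $\Bcal_\epsilon\coloneqq\{\zv\colon\min_{e\in\Ecal_0}\hat p_e\le\epsilon\}$.

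\begin{lemma} \label{lemma:count}
	Let $1\le j\le2k$. At most $Cn^{(d-1)/2}j$ sequences satisfy $r(\zv)\le j$. For each $\epsilon>0$ and all $n\ge n_0(\epsilon)$, at most $C\epsilon^{1/5}n^{(d-1)/2}j$ of them lie in $\Bcal_\epsilon$. The constant $C$ does not depend on $j$ or~$\epsilon$.
\end{lemma}
\begin{IEEEproof}
	We may assume that $n$ is large and that $\epsilon\le\epsilon_0$, a small constant. Since $r(a)\ge T(a)$, the condition $r(a)\le j$ forces $H(a)\le\log j+C\log n$. The types with $H(a)<\log j-|\Ecal|\log(n+1)$ contain at most $j$ sequences in total. By~\eqref{eq:phat}, each remaining type has $n\hat p$ in the band
	\begin{equation*}
		X\coloneqq\{\xi\in n\Pcal\colon|H(\xi)-\log j|\le\Delta\},\qquad\Delta\coloneqq C\log n.
	\end{equation*}
	Each type is at bounded $b$-distance from $n\hat p$. By Lemma~\ref{lemma:cell}, it suffices to count the unit balls needed to cover $X$. We may use $b$-balls with $b<n$ wherever the types are $b$-thin. Put $\nu\coloneqq\log^3n$. Let $X^+$ be the part of $X$ where $\min_{e\in\Ecal_0}\xi_e\ge\nu$, and let $X^-\coloneqq X\setminus X^+$.

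	\emph{Step 1: $X^+$ is close to a convex surface.} Move $\xi\in X^+$ to $\xi+(\sqrt\nu/n)(n\pu-\xi)$. Each coordinate in $\Ecal_0$ changes by at most $\sqrt\nu$, and the others remain zero. So the move has bounded $n$-length. By concavity, $H$ increases by at least $\sqrt\nu\,R/2>2\Delta$. The segment therefore meets the level $H=\log j+\Delta$.

	This level is below the maximum of $H$. It thus lies in the boundary of the convex set $\{\xi\in n\Pcal\colon H(\xi)\ge\log j+\Delta\}$, taken in a $d$-dimensional affine space containing $n\Pcal$. Lemma~\ref{lemma:cover} gives, for all $b$ and all $\varrho\ge1$:
	\begin{equation} \label{eq:surface}
		\text{the part of $X^+$ in a $b$-ball of radius $\varrho$ is covered by $C\varrho^{d-1}$ unit $b$-balls.}
	\end{equation}

	\emph{Step 2: points near a face.} Let $\nu/n\le\eta\le\epsilon_0$ and $e\in\Ecal_0$. Consider the points $\xi\in X$ with $\xi_e\le\eta n$. Write $\xi/n$ as a mixture of simple cycles. Those through $e$ have total weight at most $|\Scal|\eta$. Removing them and renormalising gives a point $\xi'\in n\Pcal_e$, where $\Pcal_e\coloneqq\{p\in\Pcal\colon p_e=0\}$. This face has dimension at most $d-1$, and
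	\begin{equation*}
		|\xi-\xi'|\le C\eta n,\qquad|H(\xi')-\log j|\le\Delta+Cn\eta\log(1/\eta)\le C_1\eta^{4/5}n.
	\end{equation*}
	There are two cases.

	(i)~The cycles avoiding $e$ use at most one edge out of each state. Then the types concerned are $b$-thin with $b=C\eta n$. They all lie in one $b$-ball of radius $C\sqrt{\eta n}\log(1/\eta)$.

	(ii)~Two cycles avoiding $e$ leave some state by different edges. Let $v$ be the difference of their uniform distributions. At that state, $v$ has one coordinate at least $1/|\Scal|$ and another at most $-1/|\Scal|$. Whatever the sign of $\lambda$ in~\eqref{eq:fisher}, one of these two terms is at least $1/(n|\Scal|^2)$. So $H$ has second derivative at most $-c/n$ along any segment of $n\Pcal_e$ with direction~$v$.

	Moving from $\xi'$ along $v$ or $-v$, we therefore reach the boundary of $\{y\in n\Pcal_e\colon H(y)\ge\log j-C_1\eta^{4/5}n\}$ within Euclidean distance $C\eta^{2/5}n$. Here the boundary is taken in the affine hull of $n\Pcal_e$. Apply Lemma~\ref{lemma:cover} to this boundary. All the points $\xi$ and $\xi'$ are then covered by $C\eta^{-(d-2)/5}$ $n$-balls of radius $C\eta^{1/5}\sqrt n$.

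	\emph{Step 3: counting.} By~\eqref{eq:surface} with $b=n$, the set $X^+$ needs $Cn^{(d-1)/2}$ unit balls. For its part with $\xi_e\le\epsilon n$, use Step~2 with $\eta=\epsilon$, followed by~\eqref{eq:surface}. The two cases give, respectively,
	\begin{equation*}
		C\big(\sqrt{\epsilon n}\log(1/\epsilon)\big)^{d-1}\qquad\text{and}\qquad C\epsilon^{-(d-2)/5}\big(\epsilon^{1/5}\sqrt n\big)^{d-1}
	\end{equation*}
	unit balls. Both numbers are at most $C\epsilon^{1/5}n^{(d-1)/2}$.

	For $X^-$, use Step~2 with $\eta=\nu/n$. In case~(i) the radius is a power of $\log n$, and so is the number of unit balls. In case~(ii) the points $\xi'$ lie in a convex set of dimension at most $d-1$. By Lemma~\ref{lemma:cover}, they need $C\eta^{1/5}n^{(d-1)/2}$ unit balls. Each $\xi$ is within $n$-distance $C\sqrt\nu$ of its $\xi'$, which costs a further factor $C\nu^{|\Ecal|/2}$. In both cases the total is $o(n^{(d-1)/2})$, since $d\ge2$.
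\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:order}]
	If $N_\theta(\zv)\le k$, then $r(\zv)\le2k$ by Lemma~\ref{lemma:reflection}. Lemma~\ref{lemma:count} with $j=r(\zv)$ then gives $G_r(\zv)\le Cn^{(d-1)/2}N_\theta(\zv)$. Hence, for all $\zv$,
	\begin{equation} \label{eq:rank}
		L(G_r(\zv))\le C\min\{n^{(d-1)/2}N_\theta(\zv),\,k\}.
	\end{equation}
	Take expectations and use Lemma~\ref{lemma:cost}(b).
\end{IEEEproof}

\section{Minimax Decoding} \label{sec:minimax}

From now on the model is irreducible.

\subsection{Decoding Scheme}

Fix $0<\epsilon<\min\{R,1\}$ and put $J\coloneqq\lceil\epsilon^{-1/10}\rceil\geq2$. The ranking $G_\epsilon$ merges two lists.

\paragraph*{List 1} This contains $\Ical_\epsilon\coloneqq\{\zv\notin\Bcal_\epsilon\colon H(\hat p)\le\log q-\epsilon\}$, in decreasing order of the metric
\begin{equation} \label{eq:metric}
	u(\zv)\coloneqq\sigma(\hat p)\,\omega_{\hat p,1}(t)\,e^{-H(a)}.
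\end{equation}

\paragraph*{List 2} This contains $\Bcal_\epsilon$, in increasing order of $r(\zv)$.

Every $J$-th guess is taken from list~2 and the others from list~1. When one list runs out, the decoder continues with the other. Sequences in neither list come last. Position $i$ in list~1 has rank at most $iJ/(J-1)$, and position $i$ in list~2 has rank at most $iJ$.

For memoryless noise, $\omega=1$ and $\sigma^2$ is the empirical varentropy. In that case~\eqref{eq:metric} is the maximised likelihood multiplied by the empirical standard deviation of the information content.

\subsection{Main Results}

\subsubsection{Worst-case redundancy}

\begin{theorem}[Minimax ratio] \label{thm:minimax}
	For every irreducible model with $d\ge2$ and every $0<R<\log q$, we have $0<\Asf^\star(R)<\infty$ and
	\begin{equation*}
		\inf_\varphi\sup_{\theta\in\Theta}\Rcal_n(\varphi,\theta)=(1+o(1))\,\Asf^\star(R)\left(\frac{n}{4\pi}\right)^{(d-1)/2},
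	\end{equation*}
	where the infimum is over all decoders. The same formula holds for $\inf_G\sup_{\theta\in\Theta}\Qcal_n(G,\theta)$. The ranking $G_\epsilon$ attains both limits within a factor $1+O(\epsilon^{1/10})$.
\end{theorem}

Equivalently, the minimax redundancy is
\begin{equation*}
	\frac{d-1}{2n}\log\frac{n}{4\pi}+\frac{\log\Asf^\star(R)}{n}+o\!\left(\frac1n\right).
\end{equation*}
In prefix coding, the corresponding constant involves the Fisher volume of the whole family~\cite{xie}. Here one dimension is lost, because the guessing order does not change along a tilting curve~\eqref{eq:tilt}, apart from the effect of the final state.

\subsubsection{Individual channels}

\begin{theorem}[Pointwise ratio] \label{thm:pointwise}
	Consider an irreducible model with $d\ge2$, and let $0<R<\log q$.

	(a)~For every positive $\theta$, we have $\Rcal_n(G_r,\theta)=O(n^{\rho(\theta)(d-1)/2})$.

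	(b)~For all decoders $\varphi_n$ and all numbers $\eta_n\to0$, the set of positive $\theta$ with $\Rcal_n(\varphi_n,\theta)\le\eta_nn^{\rho(\theta)(d-1)/2}$ has Lebesgue measure tending to zero.

	Both statements also hold for $\Qcal_n$ and guessing decoders.
\end{theorem}

\subsection{Proofs}

\subsubsection{Local estimates}

Put $K_n\coloneqq(n/2\pi)^{(d-1)/2}$. The first lemma counts the sequences that precede a given one in list~1.

\begin{lemma} \label{lemma:shell-count}
	Let $\chi\ge0$ be continuous with compact support in $\Pcal^*$, and let $\beta(p,t)>0$ be continuous in $p\in\Pcal^*$. Uniformly for $h$ in bounded sets,
	\begin{equation*}
		\sum_{\zv\colon\beta(\hat p,t)e^{-H(a)}\ge e^{-nh}}\chi(\hat p)=\frac{K_ne^{nh}}{\sqrt{2\pi n}}\left(\int_{H=h}\chi(p)\sum_{t\in\Scal_n}\mu_p(t)\beta(p,t)\,\frac{\dd S}{\sigma(p)}+o(1)\right).
	\end{equation*}
\end{lemma}
\begin{IEEEproof}
	See Appendix~\ref{app:lattice}.
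\end{IEEEproof}

Next, fix $p\in\Pcal^*$ and $\rho\in[0,1]$, and let $\theta=\theta^{p,\rho}$. Write $\sigma=\sigma(p)$, $D=D(a\|\tau^p)$ and
\begin{equation*}
	\tilde P(\zv)\coloneqq\omega_{p,\rho}(t)P_{\tau^p}(\zv),\qquad\ell(\zv)\coloneqq-\log\tilde P(\zv)-nH(p),\qquad k_*\coloneqq\frac{e^{nH(p)}}{\sigma\sqrt{2\pi n}}.
\end{equation*}
By~\eqref{eq:tilt}, $P_\theta$ is proportional to $\tilde P^{1+\rho}$. So, for a number $\gamma>0$ that does not depend on $\zv$,
\begin{equation} \label{eq:change}
	P_\theta=\gamma\tilde Pe^{-\rho\ell}=\gamma e^{nH(p)}\tilde P^2e^{(1-\rho)\ell},\qquad e^{H(a)}=\omega_{p,\rho}(t)\,e^{nH(p)+\ell-D}.
\end{equation}
The ML order is that of increasing $\ell$. Define
\begin{equation*}
	\Vcal(y,W)\coloneqq\{\zv\colon y<\ell\le y+W\},\qquad N(y)\coloneqq|\{\zv\colon\ell\le y\}|,\qquad\phi_n(y)\coloneqq\frac{e^{-y^2/2n\sigma^2}}{\sigma\sqrt{2\pi n}}.
\end{equation*}

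Call $p$ \emph{non-lattice} if $\nabla H(p)\cdot\Lambda$ is dense in $\R$. If it is not, the differential of $H$ is parallel to one of countably many directions. By strict concavity, a level set has at most two points for each direction. As $d\ge2$, almost every point of every level set is non-lattice.

\begin{lemma} \label{lemma:slab}
	The following hold uniformly for $p$ in a compact subset of $\Pcal^*$ and $\rho\in[0,1]$.

	(a)~For all $y\in\R$ and $\varrho\ge0$,
	\begin{equation*}
		\tilde P\big(\Vcal(y,1)\cap\{|a-np|\ge\varrho\}\big)\le Cn^{-1/2}e^{-c(y^2+\varrho^2)/n}.
	\end{equation*}

	(b)~There is a constant $C_0$ with the following property. For fixed $\Gamma,W>0$, large $n$, $|y|\le\Gamma\sqrt n$ and $i\in\{0,1\}$,
	\begin{equation*}
		\sum_{\zv\in\Vcal(y,W)}\tilde Pe^{-iD}=W'(1+i)^{-(d-1)/2}e^{-iy^2/2n\sigma^2}\phi_n(y),\qquad|W'-W|\le C_0.
	\end{equation*}
	If $p$ is fixed and non-lattice, then $W'\to W$ uniformly in these~$y$.

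	(c)~We have $N(y)\le Ck_*e^y$ for all $y$. For $|y|\le\Gamma\sqrt n$ and large $n$, we have $N(y)\ge c_\Gamma k_*e^y$.
\end{lemma}
\begin{IEEEproof}
	See Appendix~\ref{app:lattice}.
\end{IEEEproof}

Put $W_0\coloneqq C_0+1$. Lemma~\ref{lemma:slab}, with~\eqref{eq:cost} and~\eqref{eq:change}, gives
\begin{align}
	P_\theta(\Vcal(y,1))&\le C\gamma n^{-1/2}e^{-\rho y-cy^2/n},&&y\in\R,\label{eq:up}\\
	\sum_{\Vcal(y,W_0)}P_\theta L(G_\theta)&\ge c\gamma n^{-1/2}e^{-\rho y}\min\{k_*e^y,k\},&&|y|\le\sqrt n.\label{eq:low}
\end{align}

\begin{lemma} \label{lemma:ml}
	Let $\theta$ range over a compact set of positive parameters. Let $\rho=\rho(\theta)$ and $p=p(\theta,\rho)$, and let $n$ be large.

	(a)~If $\rho=0$, then $\Lcal^*_\theta\ge ck$.

	(b)~If $0<\rho<1$, then $k/k_*\asymp\sqrt n$ and, for all $j>0$,
	\begin{equation*}
		\Lcal^*_\theta\ge c\gamma n^{-1/2}k_*^\rho k^{1-\rho},\qquad\E_\theta[\min\{N_\theta(\Zv),j\}]\le\frac{C}{\rho(1-\rho)}\gamma n^{-1/2}k_*^\rho j^{1-\rho}.
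	\end{equation*}

	(c)~If $\rho>0$, then $\Lcal^*_\theta\ge c\gamma k_*e^{-(1-\rho)\sqrt n}$. If $\rho=1$, then $\Lcal^*_\theta\le C\gamma k_*$.
\end{lemma}
\begin{IEEEproof}
	(a)~Here $H(p)\ge\kappa$. The event $\{-\log P_\theta(\Zv)\ge n\kappa+\sqrt n\}$ has probability bounded away from zero. This follows from Lemma~\ref{lemma:local} if $H(p)\ge\kappa+R/2$, and from Lemma~\ref{lemma:slab}(b) otherwise. The first $k$ guesses contribute at most $ke^{-n\kappa-\sqrt n}=o(1)$ to this event. So $G_\theta(\Zv)>k$ with probability bounded away from zero.

	(b)~Here $H(p)=\kappa$. Use~\eqref{eq:low} at $y=\log(k/k_*)$. For the upper bound, multiply~\eqref{eq:up} by $\min\{Ck_*e^y,j\}$ and sum the two geometric series over $y\in\Z$.

	(c)~Here $H(p)\le\kappa$, so $k_*\le k$. Sum~\eqref{eq:low} over $y\in W_0\Z\cap[-\sqrt n,0]$. For the upper bound, multiply~\eqref{eq:up} by $Ck_*e^y$ and sum over $y\in\Z$.
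\end{IEEEproof}

\subsubsection{Converse}

For a continuous cutoff $0\le\chi\le1$ with compact support in $\Pcal^*$, put $\Asf_\chi(h)\coloneqq\int_{H=h}\chi\,\dd S$. Each $\Asf_\chi$ is continuous. Their supremum is $\Asf$, which is therefore lower semicontinuous on $(0,\log q)$.

\begin{IEEEproof}[Proof of the lower bound in Theorem~\ref{thm:minimax}]
	Fix $0<h_1<h_2<\kappa$ and a non-zero cutoff $\chi$ supported in $\{h_1<H<h_2\}$. By the coarea formula,
	\begin{equation*}
		I\coloneqq\int\chi\sigma\,\dd\vol=\int_{h_1}^{h_2}\Asf_\chi(h)\,\dd h.
	\end{equation*}
	For $\theta=\theta^{p,1}$, we have $P_\theta=\zeta_p\tilde P^2$ with $\zeta_p\coloneqq\gamma e^{nH(p)}$. Let $w$ be the image under $p\mapsto\theta^{p,1}$ of the measure $\chi^2\sigma^2\zeta_p^{-1}\,\dd\vol$. The worst-case ratio of $\varphi$ is at least $\int\Lcal_\theta(\varphi)\,\dd w/\int\Lcal^*_\theta\,\dd w$.

	\emph{Denominator.} We have
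	\begin{equation*}
		\Lcal^*_\theta\le\E_\theta[G_\theta(\Zv)]=\frac12+\frac12\sum_{\zv,\zv'}\min\{P_\theta(\zv),P_\theta(\zv')\}
		=\frac12+\frac{\zeta_p}{2}\sum_{\zv,\zv'}\tilde P(\zv)\tilde P(\zv')e^{-|\ell(\zv)-\ell(\zv')|}.
	\end{equation*}
	The number $1/\zeta_p=\sum\tilde P^2$ is exponentially small. By Lemma~\ref{lemma:slab}(a), the last double sum is $O(n^{-1/2})$, uniformly on the support of~$\chi$. For non-lattice $p$, Lemma~\ref{lemma:slab}(a),(b) show that half of it is asymptotic to $\int\phi_n^2=1/(2\sigma\sqrt{\pi n})$. By dominated convergence and $\chi^2\le\chi$,
	\begin{equation} \label{eq:denominator}
		\int\Lcal^*_\theta\,\dd w\le\frac{I+o(1)}{2\sqrt{\pi n}}.
	\end{equation}

	\emph{Numerator.} Let $\Ucal$ be the set of sequences with $\hat p$ in the support of~$\chi$. Laplace's method gives, uniformly on $\Ucal$,
	\begin{align*}
		\bar P(\zv)&=e^{-2H(a)}\int\chi^2\sigma^2\omega_{p,1}(t)^2e^{-2D(a\|\tau^p)}\,\dd\vol(p)\\
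		&=\Big(\frac\pi n\Big)^{d/2}e^{-2H(a)}\Big(\chi(\hat p)^2\sigma(\hat p)^2\omega_{\hat p,1}(t)^2+o(1)\Big).
	\end{align*}
	By~\eqref{eq:type-size} and~\eqref{eq:omega}, a Riemann sum yields
	\begin{equation} \label{eq:root}
		\sum_{\zv\in\Ucal}\sqrt{\bar P(\zv)}=\Big(\frac{n}{4\pi}\Big)^{d/4}(I+o(1)).
	\end{equation}

	Take $G$ from Lemma~\ref{lemma:cost}(c), and let $G'\le G$ be the ranking it induces on $\Ucal$. For large $n$, we have $|\Ucal|\le e^{nh_2}=o(k)$. The sequences with $G'\le e^{nh_1}$ contribute an exponentially small amount to~\eqref{eq:root}. On the rest of $\Ucal$, \eqref{eq:cost} gives $L(G)\ge(1-o(1))G'$, and the sum of $1/G'$ is at most $n(h_2-h_1)+1$. By the Cauchy--Schwarz inequality,
	\begin{equation} \label{eq:numerator}
		\int\Lcal_\theta(\varphi)\,\dd w\ge\Big(\frac{n}{4\pi}\Big)^{d/2}\frac{I^2-o(1)}{n(h_2-h_1)}.
	\end{equation}

	Dividing~\eqref{eq:numerator} by~\eqref{eq:denominator}, the worst-case ratio is at least
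	\begin{equation*}
		\Big(\frac{n}{4\pi}\Big)^{(d-1)/2}\left(\frac{I}{h_2-h_1}-o(1)\right),
	\end{equation*}
	uniformly in~$\varphi$. As $\chi$ increases to $1$, the fraction tends to the mean of $\Asf$ on $(h_1,h_2)$. By lower semicontinuity, the supremum of these means is $\Asf^\star(R)$. Theorem~\ref{thm:order} now shows that $\Asf^\star(R)$ is finite. It is positive because every level $0<h<\log q$ meets $\Pcal^*$.
\end{IEEEproof}

\subsubsection{Achievability}

\begin{IEEEproof}[Proof of the upper bound in Theorem~\ref{thm:minimax}]
	We must bound $\sum_{\zv}P_\theta L(G_\epsilon)/\Lcal^*_\theta$ along an arbitrary sequence of channels $\theta=\theta_n$. We may pass to subsequences.

	\emph{Step 1: reductions.} On $\Bcal_\epsilon$, we argue as for Theorem~\ref{thm:order}, using the second part of Lemma~\ref{lemma:count}. This gives
	\begin{equation} \label{eq:boundary}
		\sum_{\zv\in\Bcal_\epsilon}P_\theta L(G_\epsilon)\le CJ\epsilon^{1/5}K_n\Lcal^*_\theta\le C\epsilon^{1/10}K_n\Lcal^*_\theta,
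	\end{equation}
	with $C$ independent of $\epsilon$. In the rest of the proof, constants may depend on $\epsilon$ and on the subsequence.

	Where $G_\theta>k/\log n$, \eqref{eq:cost} gives $L(G_\epsilon)\le8(\log n)L(G_\theta)$. These sequences contribute $o(K_n)\Lcal^*_\theta$. It remains to treat
	\begin{equation*}
		\Tcal\coloneqq\{\zv\notin\Bcal_\epsilon\colon G_\theta(\zv)\le k/\log n\}.
	\end{equation*}

	A sequence in $\Tcal$ uses every edge at least $\epsilon n/2$ times. If the smallest entry of $\theta_n$ tends to zero, each such sequence eventually has probability below $q^{-3n}$. Then $\Tcal$ contributes $o(1)$, while $\Lcal^*_\theta\ge1/4$. We may thus assume that $\theta_n$ tends to a positive parameter.

	Put $\rho=\rho(\theta_n)$ and $p=p(\theta_n,\rho)$, and assume that both converge. If $\rho=0$ along the subsequence, Lemma~\ref{lemma:ml}(a) shows that the ratio is bounded. So assume $\rho>0$. Then $H(p)\le\kappa$.

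	\emph{Step 2: ranks in list 1.} Choose a cutoff $\chi$ equal to $1$ on $\{\min_ep_e\ge\epsilon,\ H\le\log q-\epsilon\}$. Apply Lemma~\ref{lemma:shell-count} with $\beta=\sigma\omega_{\cdot,1}$. By~\eqref{eq:omega}, uniformly on $\Ical_\epsilon$,
	\begin{equation*}
		G_\epsilon(\zv)\le\frac{J}{J-1}\,\frac{K_n}{\sqrt{2\pi n}}\,\frac{\Asf_\chi(H(\hat p))+o(1)}{u(\zv)}.
	\end{equation*}
	Sequences in neither list have $e^{H(a)}$ exponentially larger than $k$, because $\epsilon<R$. With~\eqref{eq:change}, we obtain
	\begin{equation} \label{eq:crude}
		L(G_\epsilon(\zv))\le CK_nk_*e^{\ell(\zv)},\qquad\zv\in\Tcal.
	\end{equation}

	Suppose in addition that $\rho\to1$ and $|a-np|\le n^{2/3}$. Then $\zv\in\Ical_\epsilon$, $\sigma(\hat p)/\sigma(p)\to1$ and $\omega_{\hat p,1}(t)/\omega_{p,\rho}(t)\to1$. By continuity, $\Asf_\chi\le\Asf^\star(R)$ on $[0,\kappa]$. Hence
	\begin{equation} \label{eq:sharp}
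		L(G_\epsilon(\zv))\le(A'+o(1))K_nk_*e^{\ell-D},\qquad A'\coloneqq\frac{J}{J-1}\Asf^\star(R).
	\end{equation}

	Finally, if $\rho<1$, then $k/k_*\asymp\sqrt n$, and Lemma~\ref{lemma:slab}(c) gives
	\begin{equation} \label{eq:top}
		k_*e^{\ell(\zv)}\le Ck/\log n,\qquad\zv\in\Tcal.
	\end{equation}

	\emph{Step 3: $\lim\rho<1$.} By~\eqref{eq:up}, \eqref{eq:crude} and~\eqref{eq:top}, the contribution of $\Tcal$ is at most $CK_n\gamma n^{-1/2}k_*^\rho(k/\log n)^{1-\rho}$. By Lemma~\ref{lemma:ml}(b), this is $o(K_n)\Lcal^*_\theta$.

	\emph{Step 4: $\lim\rho=1$.} Fix $\Gamma\ge2$ and $W>C_0$. By~\eqref{eq:top}, the part of $\Tcal$ with $\ell>\Gamma\sqrt n$ is empty unless $\rho=1$. So, by~\eqref{eq:up}, \eqref{eq:crude} and Lemma~\ref{lemma:ml}(c), the part of $\Tcal$ with $|\ell|>\Gamma\sqrt n$ contributes at most
	\begin{equation} \label{eq:tails}
		CK_n\gamma k_*e^{-(1-\rho)\sqrt n}e^{-c\Gamma^2}\le Ce^{-c\Gamma^2}K_n\Lcal^*_\theta.
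	\end{equation}

	Cover the rest of $\Tcal$ by the disjoint slabs $\Vcal=\Vcal(y,W)$, $y\in W\Z$, that meet it. On each slab, $e^{(1-\rho)\ell}=(1+o(1))e^{(1-\rho)y}$. Put
	\begin{equation*}
		B(y)\coloneqq\gamma k_*e^{(1-\rho)y}e^{-y^2/2n\sigma^2}\phi_n(y)=\gamma e^{nH(p)}e^{(1-\rho)y}\phi_n(y)^2.
	\end{equation*}
	The sequences with $|a-np|>n^{2/3}$ contribute $o(B(y))$, by~\eqref{eq:crude} and Lemma~\ref{lemma:slab}(a). For the others, use~\eqref{eq:sharp} and Lemma~\ref{lemma:slab}(b) with $i=1$. This gives
	\begin{equation} \label{eq:slab-up}
		\sum_{\Vcal\cap\Tcal}P_\theta L(G_\epsilon)\le(A'+o(1))\,K_n2^{-(d-1)/2}(W+C_0)B(y).
	\end{equation}

	The ML ranks in $\Vcal$ are the integers in $(N(y),N(y+W)]$. By Lemma~\ref{lemma:slab}(c), the ratio of these endpoints is at most $e^{W+C_\Gamma}$. Hence $\sum_{\Vcal}1/G_\theta\le W+C_\Gamma$. Since $\Vcal$ meets $\Tcal$, these ranks are $o(k)$, and they also tend to infinity. So $L(G_\theta)\ge(1-o(1))G_\theta$ on $\Vcal$. By~\eqref{eq:change}, the Cauchy--Schwarz inequality and Lemma~\ref{lemma:slab}(b) with $i=0$,
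	\begin{equation} \label{eq:slab-low}
		\sum_{\Vcal}P_\theta L(G_\theta)\ge(1-o(1))\,\gamma e^{nH(p)}e^{(1-\rho)y}\frac{\tilde P(\Vcal)^2}{W+C_\Gamma}\ge(1-o(1))\frac{(W-C_0)^2}{W+C_\Gamma}B(y).
	\end{equation}

	Compare~\eqref{eq:slab-up} with~\eqref{eq:slab-low}, sum over the slabs and add~\eqref{eq:tails}. Let $n\to\infty$, then $W\to\infty$, then $\Gamma\to\infty$. The contribution of $\Tcal$ is at most $(A'+o(1))(n/4\pi)^{(d-1)/2}\Lcal^*_\theta$. Together with~\eqref{eq:boundary}, this proves the claim about $G_\epsilon$. Letting $\epsilon\to0$ completes the proof.
\end{IEEEproof}

\subsubsection{Individual channels}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:pointwise}]
	(a)~For $\rho=1$ this is Theorem~\ref{thm:order}, and for $\rho=0$ it is Lemma~\ref{lemma:ml}(a). Otherwise, combine~\eqref{eq:rank} with Lemma~\ref{lemma:ml}(b), taking $j=kn^{-(d-1)/2}$.

	(b)~The ratio is at least $1$, so channels with $\rho=0$ can be ignored. Up to a null set, the others are the channels $\theta^{p,\rho}$ with $H(p)=h$, where either $h=\kappa$ and $0<\rho<1$, or $h<\kappa$ and $\rho=1$. Fix such a pair $(h,\rho)$ and a compact subset of the level set in $\Pcal^*$. By Fubini's theorem and dominated convergence, it suffices to show that the exceptional points $p$ of this subset have area tending to zero.

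	Suppose instead that this area is at least $\alpha>0$ along a subsequence. Let $C_2$ be a large constant. Choose a maximal set of exceptional points $p_1,\dots,p_m$ at mutual distances larger than $2C_2/\sqrt n$. Then $c\alpha n^{(d-1)/2}\le m\le Cn^{(d-1)/2}$. Use the index $i$ for the objects attached to $\theta_i\coloneqq\theta^{p_i,\rho}$. The values of $k_*$ all agree with $\bar k\coloneqq e^{nh}/\sqrt n$ up to constant factors. Let $w$ give mass $1/\gamma_i$ to $\theta_i$.

	For $y\in W_0\Z$ with $|y|\le\sqrt n$, put
	\begin{equation*}
		\Ucal(y)\coloneqq\bigcup_{i=1}^m\big\{\zv\in\Vcal_i(y,W_0)\colon|a-np_i|\le C_2\sqrt n\big\}.
	\end{equation*}
	The sets in these unions are disjoint over all pairs $(i,y)$. If $C_2$ is large enough, Lemma~\ref{lemma:slab}(a),(b) give $|\Ucal(y)|\ge cm\bar ke^y$. By~\eqref{eq:change}, $\bar P\ge ce^{-nh-(1+\rho)y}$ on $\Ucal(y)$. Under any ranking $G$, at least half of $\Ucal(y)$ has rank at least $|\Ucal(y)|/2$. Therefore
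	\begin{equation*}
		\sum_{\Ucal(y)}\bar PL(G)\ge cmn^{-1/2}e^{-\rho y}\min\{m\bar ke^y,k\}.
	\end{equation*}

	If $\rho<1$, choose $y=\log(k/m\bar k)+O(1)$. The right side is then at least $cm^{1+\rho}n^{-1/2}\bar k^\rho k^{1-\rho}$. If $\rho=1$, then $h<\kappa$, and summing over all the values of $y$ gives at least $cm^2\bar k$. In both cases, Lemma~\ref{lemma:ml} shows that the result is at least $cm^\rho\int\Lcal^*_\theta\,\dd w$. By Lemma~\ref{lemma:cost}(c), some $\theta_i$ has ratio at least $cm^\rho\ge c\alpha^\rho n^{\rho(d-1)/2}$. For large $n$, this contradicts the choice of~$p_i$.
\end{IEEEproof}

\section{An Example} \label{sec:example}

Consider memoryless ternary noise, so that $d=2$. The map $p\mapsto2\sqrt p$ identifies the Fisher metric with that of a sphere of radius~$2$, and $\Asf(h)$ is the length of the curve $H=h$ on that sphere. By Theorem~\ref{thm:minimax}, the minimax ratio is asymptotic to $\Asf^\star(R)\sqrt{n/4\pi}$.

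The deterministic decoders of~\cite{miyamoto} rank sequences by their maximised likelihood or by their Krichevsky--Trofimov probability. We show that neither attains the order $\sqrt n$ when $R<\log(3/2)$. Choose $p\in\Pcal^*$ with $H(p)=\log2<\kappa$, and let $\theta=\theta^{p,1}$. We claim that, for either ranking~$G$,
\begin{equation} \label{eq:example}
	\Rcal_n(G,\theta)/\sqrt n\to\infty.
\end{equation}

By Stirling's formula, both metrics equal $(1+o(1))e^{-H(a)}$ up to a factor depending only on~$n$, uniformly on compact subsets of $\Pcal^\circ$. Fix a cutoff $\chi$ and a sequence $\zv$ with $|a-np|\le\sqrt n$. For large $n$, every sequence in the support of $\chi$ whose type $a'$ has $H(a')\le H(a)-1$ precedes~$\zv$. Lemma~\ref{lemma:shell-count} with $\beta=1$ gives
\begin{equation*}
	G(\zv)\ge ce^{H(a)}(I_\chi-o(1)),\qquad I_\chi\coloneqq\int_{H=\log2}\chi\,\frac{\dd S}{\sigma},
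\end{equation*}
with $c$ independent of~$\chi$. This lower bound is $o(k)$. Summing over these sequences with~\eqref{eq:change} and Lemma~\ref{lemma:local}, we get $\Lcal_\theta(G)\ge c\gamma e^{nH(p)}(I_\chi-o(1))$. By Lemma~\ref{lemma:ml}(c), the lower limit in~\eqref{eq:example} is at least $cI_\chi$.

It remains to see that $I_\chi$ is unbounded. Near $(\frac12,\frac12,0)$, write points as $((1-y)(\frac12+x),(1-y)(\frac12-x),y)$. On the level curve, $x^2\asymp y\log(1/y)$. Also $\sqrt{\det g}\asymp y^{-1/2}$ and $|\partial H/\partial x|\asymp|x|$. Hence
\begin{equation*}
	\frac{\dd S}{\sigma}=\frac{\sqrt{\det g}\,\dd y}{|\partial H/\partial x|}\asymp\frac{\dd y}{y\sqrt{\log(1/y)}},
\end{equation*}
which is not integrable at $y=0$. This proves~\eqref{eq:example}. The factor $\sigma$ in~\eqref{eq:metric} removes this divergence.

\section{Conclusion} \label{sec:conclusion}

For irreducible unifilar additive channels, we have found the minimax ratio to ML decoding up to a factor $1+o(1)$, at every rate between $0$ and $\log q$. Noise guessing attains it, with the same ratio for the number of guesses. The reflection decoder has the optimal order in the worst case, and also on individual channels outside a set of vanishing measure.

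For models that are not irreducible, we have proved only the upper bound of Theorem~\ref{thm:order}. We have not quantified the $o(1)$ term in Theorem~\ref{thm:minimax}. The exact ratios for hidden Markov noise, and for decoders restricted to independent random guesses, are not addressed here.

\appendices

\section{Proof of Lemma~\ref{lemma:cover}} \label{app:cover}

\begin{IEEEproof}
	We use the slicing argument of Vitushkin (see~\cite{yomdin}). A $b$-ball is a box. Cut each of its sides into $m=\lceil2\varrho/\varrho'\rceil$ intervals of $\Phi_b$-length at most~$\varrho'$. The endpoints define $O(m)$ coordinate hyperplanes, which cut $\R^{\Ecal}$ into closed boxes. Each point lies in at most $2^{|\Ecal|}$ boxes.

	We show by induction that a compact convex set $\Kcal$ of dimension $i$ meets $O(m^i)$ boxes, and that its relative boundary meets $O(m^{i-1})$ boxes. This suffices, since a set of lower dimension than the ambient space is covered by the first claim. The first claim is clear for $i=0$, and the second for $i=1$.

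	Otherwise, let $X$ be $\Kcal$ or its relative boundary. It is connected. At most $2^{|\Ecal|}$ boxes contain~$X$. Any other box that meets $X$ contains a point of $X\cap\Pi$, for one of the hyperplanes $\Pi$ that does not contain~$\Kcal$. Each $\Kcal\cap\Pi$ is convex of dimension at most $i-1$. This gives the first claim.

	For the second claim, suppose that $\Pi$ meets the relative interior of $\Kcal$. Then $X\cap\Pi$ is the relative boundary of $\Kcal\cap\Pi$, and meets $O(m^{i-2})$ boxes. At most two other hyperplanes per axis meet $\Kcal$, and each accounts for $O(m^{i-1})$ boxes by the first claim.
\end{IEEEproof}

\section{Proofs of Lemmas~\ref{lemma:shell-count} and~\ref{lemma:slab}} \label{app:lattice}

Both proofs use the equidistribution of lattice points in thin shells.

\begin{lemma} \label{lemma:equidistribution}
	Let $\Psi$ be a smooth function without critical points on an open set $\Omega\subset\R^d$. Let $\lambda_h$ be Euclidean area on $\{\Psi=h\}$ divided by $|\nabla\Psi|$. Let $m\to\infty$ and $h_m\to h$, and let $\Lambda_m$ be translates of $\Z^d$. Suppose that $\nabla\Psi(x)\cdot\Z^d$ is dense in $\R$ for $\lambda_h$-almost every~$x$. Then the measures
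	\begin{equation*}
		\Pi_m\coloneqq m^{1-d}\sum_{v\in\Lambda_m\cap m\Omega}\delta_{\left(v/m,\ m(\Psi(v/m)-h_m)\right)}
	\end{equation*}
	converge vaguely on $\Omega\times\R$ to $\lambda_h(\dd x)\,\dd y$. Moreover, for compact $\Kcal\subset\Omega$ and large $m$, we have $\Pi_m(\Kcal\times[y,y+1])\le C$ uniformly in~$y$.
\end{lemma}
\begin{IEEEproof}
	Attach to each $v$ the unit cube centred at~$v$. When $v/m$ is in a compact set, $m\Psi(\cdot/m)$ varies by a bounded amount on this cube. Comparison with volumes and the coarea formula give the last claim. They also give, for continuous $\chi\ge0$ supported in a fixed compact set,
	\begin{equation} \label{eq:volume}
		\limsup_{m\to\infty}\big|\Pi_m(\chi\otimes\1_{[-W,W]})-2W\lambda_h(\chi)\big|\le C\lambda_h(\chi),
	\end{equation}
	with $C$ independent of $W$ and~$\chi$.

	Thus vague limit points exist, and each has the form $\lambda_h(\dd x)\,\Pi_x(\dd y)$. For $v_0\in\Z^d$, replacing $v$ by $v+v_0$ moves the first coordinate by $o(1)$ and the second by $\nabla\Psi(x)\cdot v_0+o(1)$. So, for almost every $x$, the measure $\Pi_x$ is invariant under a dense group of translations. It is therefore a multiple of Lebesgue measure. Dividing~\eqref{eq:volume} by $2W$ and letting $W\to\infty$ shows that the multiple is~$1$.
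\end{IEEEproof}

For each $t\in\Scal_n$, fix a real vector $v_t$ of total zero that satisfies the flow condition of Lemma~\ref{lemma:whittle}. The types with final state $t$ have the form $a=v+v_t$, where $v$ runs over a translate of $\Lambda$ in the affine hull of $n\Pcal$.

\begin{IEEEproof}[Proof of Lemma~\ref{lemma:shell-count}]
	It suffices to consider a convergent sequence of values of~$h$. Fix~$t$. We have
	\begin{equation*}
		y'\coloneqq H(a)-\log\beta(\hat p,t)-nh=n\big(H(v/n)-h\big)+b_t(v/n)+o(1),
	\end{equation*}
	where $b_t(p)\coloneqq\nabla H(p)\cdot v_t-\log\beta(p,t)$ is continuous. By~\eqref{eq:type-size}, the type $a$ contributes
	\begin{equation*}
		(1+o(1))\,(2\pi n)^{-d/2}e^{nh}\,\chi\,\mu_{\hat p}(t)\,\beta\sqrt{\det g}\;e^{y'}\1\{y'\le0\}.
	\end{equation*}
	Apply Lemma~\ref{lemma:equidistribution} with $\Psi=H$, $\Omega=\Pcal^*$ and $m=n$. Its hypothesis holds because almost every point of a level set is non-lattice. The limit measure is invariant under the shift by $b_t$, and it gives no mass to the discontinuity. The uniform bound in that lemma controls the tail $y'\to-\infty$. To conclude, sum over $t$ and use
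	\begin{equation*}
		\int_{-\infty}^0e^{y'}\dd y'=1,\qquad\sqrt{\det g}\,\dd\lambda_h=\frac{\dd S}{\sigma},\qquad(2\pi n)^{-d/2}n^{d-1}=\frac{K_n}{\sqrt{2\pi n}}.
	\end{equation*}
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lemma:slab}]
	Write $x=v-np\in V$. Then $\ell=\nabla H(p)\cdot x+O(1)$, where the last term does not depend on~$x$ once $t$ is fixed.

	(a)~On the set in question, $|x|^2\ge c(y^2+\varrho^2)-C$. Split the Gaussian bound of Lemma~\ref{lemma:local} into two equal exponential factors. One gives $Ce^{-c(y^2+\varrho^2)/n}$. The other sums to $O(n^{(d-1)/2})$ over the lattice points in a slab of bounded width.

	(b)~By~(a), we may restrict to $|x|\le\Gamma'\sqrt n$ and let $\Gamma'\to\infty$ at the end. There, by Lemma~\ref{lemma:local}, the $\tilde P$-mass of a type is $(1+o(1))\mu_p(t)\omega_{p,\rho}(t)$ times the density at $x$ of the centred Gaussian law with covariance $ng_p^{-1}$. Also $D=g_p(x)/2n+o(1)$.

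	Attaching unit cubes to lattice points, the sum lies asymptotically between the Gaussian integrals over two slabs of widths $W-C$ and $W+C$. Under the Gaussian law, $\nabla H(p)\cdot x$ has density $\phi_n$. Conditionally on its value $y$, the variable $g_p(x)/2n$ is $y^2/2n\sigma^2$ plus half a chi-squared variable $U$ with $d-1$ degrees of freedom. We have $\E[e^{-iU/2}]=(1+i)^{-(d-1)/2}$. The weights of the final states sum to $1$ by~\eqref{eq:omega}. This gives the claim with $C_0=C+1$.

	For fixed non-lattice $p$, replace the comparison with cubes by Lemma~\ref{lemma:equidistribution}, with $\Psi(x)=\nabla H(p)\cdot x$, $m=\sqrt n$ and $h_m=y/\sqrt n$.

	(c)~We have $N(y)=e^{nH(p)}\sum_{\ell\le y}\tilde Pe^{\ell}$. The upper bound follows from~(a). The lower bound follows from~(b), applied to $\Vcal(y-C_0-1,C_0+1)$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{goppa}
V.~D. Goppa, ``Nonprobabilistic mutual information without memory,'' \emph{Probl. Control Inf. Theory}, vol.~4, 1975.

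\bibitem{ziv}
J.~Ziv, ``Universal decoding for finite-state channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~4, 1985.

\bibitem{feder1998}
M.~Feder and A.~Lapidoth, ``Universal decoding for channels with memory,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~5, 1998.

\bibitem{feder2002}
M.~Feder and N.~Merhav, ``Universal composite hypothesis testing: A competitive minimax approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~6, 2002.

\bibitem{duffy}
K.~R. Duffy, J.~Li, and M.~M\'edard, ``Capacity-achieving guessing random additive noise decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~7, 2019.

\bibitem{joudeh}
H.~Joudeh, ``On guessing random additive noise decoding,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2024.

\bibitem{miyamoto}
H.~K. Miyamoto and S.~Yang, ``Universal decoding over finite-state additive channels via noise guessing,'' arXiv:2501.12971, 2025.

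\bibitem{miyamoto2026}
H.~K. Miyamoto, R.~Combes, and S.~Yang, ``Mismatched exponents for deterministic and randomised noise-guessing decoding,'' arXiv:2606.26954, 2026.

\bibitem{razeghi}
B.~Razeghi, ``Soft GRAND under channel uncertainty: Minimax posterior-envelope ordering and Gallager-exponent preservation,'' arXiv:2609.29688, 2026.

\bibitem{elkayam2014}
N.~Elkayam and M.~Feder, ``A universal decoder relative to a given family of metrics,'' arXiv:1401.6432, 2014.

\bibitem{elkayam2026}
N.~Elkayam and M.~Feder, ``Universal decoding via the pairwise error probability,'' arXiv:2609.27887, 2026.

\bibitem{kosut}
O.~Kosut and L.~Sankar, ``Asymptotics and non-asymptotics for universal fixed-to-variable source coding,'' arXiv:1412.4444, 2014.

\bibitem{iri}
N.~Iri and O.~Kosut, ``Fine asymptotics for universal one-to-one compression of parametric sources,'' arXiv:1612.06448, 2016.

\bibitem{beirami}
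A.~Beirami and F.~Fekri, ``Fundamental limits of universal lossless one-to-one compression of parametric sources,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2014.

\bibitem{theocharous}
A.~Theocharous, L.~Gavalakis, and I.~Kontoyiannis, ``Universal compression at pragmatic rates,'' preprint.

\bibitem{xie}
Q.~Xie and A.~R. Barron, ``Minimax redundancy for the class of memoryless sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~2, 1997.

\bibitem{rissanen}
J.~Rissanen, ``Universal coding, information, prediction, and estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~4, 1984.

\bibitem{barany}
I.~B\'ar\'any and D.~G. Larman, ``Convex bodies, economic cap coverings, random polytopes,'' \emph{Mathematika}, vol.~35, 1988.

\bibitem{arikan}
E.~Ar{\i}kan, ``An inequality on guessing and its application to sequential decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~1, 1996.

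\bibitem{whittle}
P.~Whittle, ``Some distribution and moment formulae for the Markov chain,'' \emph{J. Roy. Statist. Soc. Ser.~B}, vol.~17, 1955.

\bibitem{best}
T.~van Aardenne-Ehrenfest and N.~G. de~Bruijn, ``Circuits and trees in oriented linear graphs,'' \emph{Simon Stevin}, vol.~28, 1951.

\bibitem{yomdin}
Y.~Yomdin and G.~Comte, \emph{Tame Geometry with Application in Smooth Analysis}. Berlin: Springer, 2004.

\end{thebibliography}

\end{document}
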